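\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb,indentfirst}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Realisation of compact lattices as invariant subspace lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A strongly compact reflexive lattice on a separable Hilbert space,
  such as that of the hyperbolic algebra, is a compact metrisable
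  space with a closed lattice order. We prove the converse: every such
  ordered space is isomorphic and homeomorphic to the lattice of
  common invariant subspaces of two operators, one of them
  selfadjoint. In particular, every algebraic lattice with countably
  many compact elements is isomorphic to a reflexive lattice, and
  every countable lattice embeds in the lattice of closed subspaces of
  Hilbert space. Both of these statements fail at $\aleph_1$, even on
  nonseparable spaces.
\end{abstract}

{\renewcommand{\thefootnote}{}%
\footnotetext{2020 {\itshape Mathematics Subject Classification}.
Primary 47A15, 47L35; Secondary 06B15, 06F30.}%
\footnotetext{Keywords: reflexive lattice, compact ordered space,
weighted translation, algebraic lattice.}}

\section{Introduction}

We settle the compact case of the problem, going back to
Halmos~\cite{halmos} and Rosenthal~\cite{rosenthal}, of deciding which
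abstract lattices are lattices of invariant subspaces. Let $\Sub(H)$
be the lattice of closed subspaces of a complex Hilbert space $H$,
with the strong operator topology of the associated orthogonal
projections. For a set $\alg$ of bounded operators let
\[ \Lat\alg=\{N\in\Sub(H)\mid TN\subseteq N\text{ for all }T\in\alg\}.\]
Lattices of this form are called reflexive. By a \emph{compact
lattice} we shall mean a compact metrisable space $X$, with at least
two points, carrying a partial order whose graph is closed in $X\times
X$ and for which any two points have a supremum and an infimum. The
lattice operations are not required to be continuous. If $H$ is
separable and nonzero and $\Lat\alg$ is compact, then $\Lat\alg$ is
plainly a compact lattice in this sense. The question is what else is
true of it.

The classical sources of reflexive lattices are distributive. They
include the atomic Boolean lattices of Halmos~\cite{halmos}, the
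commutative subspace lattices of Arveson~\cite{arveson} and the
completely distributive lattices of Longstaff~\cite{longstaff}.
Without distributivity there are two difficulties. One has to find
subspaces with prescribed intersections and closed spans, and one has
to prevent the operators which leave these invariant from having
further invariant subspaces. The second difficulty is illustrated by
the nonreflexive pentagon of Longstaff and Rosenthal~\cite{lr}, and by
the results of Ge and Yuan~\cite{gy} and Dong, Wu and Yuan~\cite{dwy},
in which three subspaces force the invariance of infinitely many
others.

Compactness was studied by Wagner~\cite{wagner}, who proved that it
holds whenever the compact operators are weakly dense in the algebra
of the lattice. Striking noncommutative examples come from algebras on
$L^2(\R)$ generated by multiplication operators together with
translations or dilations. Katavolos and Power found that the lattice
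of the Fourier binest algebra is a disc~\cite{kp1} and that the
lattice of the hyperbolic algebra is a four dimensional
manifold~\cite{kp2}. Levene and Power~\cite{lp} then proved that the
hyperbolic algebra is reflexive. Their key step is to test an operator
against the orbit of a subspace under the multipliers $|x|^{is}$.
Uniqueness for the Fourier transform turns the resulting identities
into a separate condition on each weighted dilation occurring in the
operator.

We work with translations and multiplications on a compact
group $\Omega=\prod_n\Z/k_n\Z$. Let $\Gamma$ be the subgroup of
finitely supported sequences and let $K$ be a separable Hilbert space.
On $L^2(\Omega;K)$ we consider multiplication by a real function,
denoted $A$, and a sum of weighted translations
\[ B=\sum_{\gamma\in\Gamma}\beta_\gamma T_\gamma,\qquad
   (T_\gamma f)(\omega+\gamma)=c(\gamma,\omega)f(\omega),\]
where $c$ is a cocycle of invertible operators on $K$. The argument
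of~\cite{lp} separates the terms of $B$ and so identifies
$\Lat\{A,B\}$ with the fields of subspaces which are equivariant for
$c$. The main work is to design $c$. Fields of subspaces over
an odometer are also the setting of the recent solution of the
hyperinvariant subspace problem~\cite{openai} (see also M\"uller and
Tomilov~\cite{mt}). There the fibres are controlled by Domar's theorem
on weighted shifts, whereas here they are controlled by the cocycle
alone, and no result of those papers is needed.

Our main result is that for every compact lattice $X$ the cocycle can
be chosen so that there is a map
\[ X\longrightarrow\Lat\{A,B\}\]
which is both a lattice isomorphism and a homeomorphism. This
characterises the compact reflexive lattices on separable Hilbert
space. It follows, for example, that every compact manifold is
homeomorphic to a reflexive lattice, and that the subgroup lattice of
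any countable group is isomorphic to one. We also answer the question
of whether every lattice embeds in $\Sub(H)$ for some $H$: all
countable lattices do, and there is a lattice of cardinality
$\aleph_1$ which does not. We do not obtain a description of the
noncompact reflexive lattices, and we make no claim about the lattice
of a single operator.

\section{Increasing maps of the Hilbert cube}

Let $Q=[0,1]^{\N}$, where $\N=\{1,2,\dots\}$, with the coordinatewise
order and with least and greatest elements $\mathbf 0$ and $\mathbf
1$. Put
\[ \rho_+(u,v)=\sum_j2^{-j}\max(u_j-v_j,0),\qquad
   \rho(u,v)=\rho_+(u,v)+\rho_+(v,u).\]
Then $\rho$ is a metric for the product topology and $\rho\leq1$. The
function $\rho_+$ satisfies the triangle inequality, increases with
$u$, decreases with $v$, and vanishes exactly when $u\leq v$.
Throughout, ``increasing'' is meant in the weak sense.

We use Nachbin's separation theorem~\cite{nachbin}: if $x\not\leq y$
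in a compact Hausdorff space with a closed partial order, then there
is a continuous increasing function $f$ from the space to $[0,1]$ with
$f(x)=1$ and $f(y)=0$.

\begin{lemma}\label{lem:embed}
  Let $X$ be a compact lattice. Then every subset of $X$ has a
  supremum, and $X$ is homeomorphic, by an order isomorphism, to a
  closed subset of $Q$ containing $\mathbf 0$ and $\mathbf 1$.
\end{lemma}
\begin{proof}
  Let $D\subseteq X$. The closed sets $\{y\mid y\geq x\}$, for $x\in
  D$, and $\{y\mid y\leq u\}$, for $u$ an upper bound of $D$, together
  have the finite intersection property. A point common to all of them
  is the supremum of $D$. In particular $X$ has a least and a greatest
  element.

  The space $\{(x,y)\mid x\not\leq y\}$ is Lindel\"of, so there is a
  sequence of functions $f_j$ as in Nachbin's theorem such that
  $x\not\leq y$ implies $f_j(x)>f_j(y)$ for some $j$. Each $f_j$ takes
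  the value $0$ at the least element and $1$ at the greatest, and
  $x\mapsto(f_j(x))_j$ is the required map.
\end{proof}

From now on $X$ is a compact lattice embedded in $Q$ in this way. Its
lattice operations will usually differ from those of $Q$. We would
like to retract $Q$ onto $X$ by a continuous increasing map. This is
impossible in general, if only because $X$ need not be connected, but
we shall see that it can be done approximately and on average. The
following lemma is a substitute for Dini's theorem when the limit is
discontinuous; its proof is the familiar pigeonhole argument for
bounded monotone sequences.

\begin{lemma}\label{lem:dini}
  Let $f_n:Q\to Q$ be continuous maps with $f_1\leq f_2\leq\cdots$ or
  $f_1\geq f_2\geq\cdots$, and let $f$ be their pointwise limit. Let
  $Y\subseteq Q$ be compact and nonempty, and let $\eps>0$. Then there
  are indices $n_1,\dots,n_k$ such that
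  \[ \frac1k\sum_{i=1}^k\rho\big(f_{n_i}(v),f(Y)\big)<\eps
     \qquad\text{for all }v\in Y.\]
\end{lemma}
\begin{proof}
  Replacing $f_n$ by $\mathbf 1-f_n$ if necessary, we may suppose that
  the sequence increases. Fix $n$. If $v_0\in Y$ and $y=f(v_0)$, then
  for some $n'>n$ the inequalities
  \begin{equation}\label{eq:between}
    \rho_+(f_n(v),y)<\eps/3,\qquad \rho_+(y,f_{n'}(v))<\eps/3
  \end{equation}
  hold at $v=v_0$, and hence in a neighbourhood of $v_0$. They persist
  when $n'$ is increased. By compactness there is a single $n'>n$ such
  that every $v\in Y$ satisfies \eqref{eq:between} for some $y\in
  f(Y)$. The triangle inequality for $\rho_+$ gives
  \[ \rho\big(f_n(v),f(Y)\big)<2\eps/3+\rho\big(f_n(v),f_{n'}(v)\big)
     \qquad(v\in Y).\]
  Put $n_1=1$ and $n_{i+1}=n_i'$, and take $k\geq3/\eps$. Since $\rho$
  is additive along increasing sequences,
  $\sum_i\rho(f_{n_i}(v),f_{n_{i+1}}(v))\leq1$, and the result follows
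  on averaging.
\end{proof}

\begin{proposition}\label{prop:retract}
  For every $\eps>0$ there are continuous increasing maps
  $r_1,\dots,r_k:Q\to Q$, each of which fixes every point of $X$, such
  that
  \[ \frac1k\sum_{i=1}^k\rho(r_i(v),X)<\eps
     \qquad\text{for all }v\in Q.\]
\end{proposition}
\begin{proof}
  For $n\geq1$ define $p_n$ and $q_n$ by
  \begin{align*}
    p_n(v)_j&=\min_{x\in X}\big(x_j+2^jn\,\rho_+(v,x)\big),\\
    q_n(v)_j&=\max_{x\in X}\big(x_j-2^jn\,\rho_+(x,v)\big).
  \end{align*}
  Since $2^j\rho_+(u,v)\geq u_j-v_j$ and $\mathbf 0,\mathbf 1\in X$, we
  have $\mathbf 0\leq q_n(v)\leq v\leq p_n(v)\leq\mathbf 1$. Thus $p_n$
  and $q_n$ are continuous increasing maps of $Q$ into itself. Taking
  $x=v$ shows that they fix the points of $X$.

  As $n\to\infty$, $p_n$ increases to $p$ and $q_n$ decreases to $q$,
  where
  \[ p(v)_j=\min\{x_j\mid x\in X,\ x\geq v\},\qquad
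     q(v)_j=\max\{x_j\mid x\in X,\ x\leq v\}.\]
  Indeed $p_n(v)_j\leq p(v)_j$, while the points $x^{(n)}$ attaining
  the minima $p_n(v)_j$ satisfy $\rho_+(v,x^{(n)})\to0$, and so have a
  cluster point $x\geq v$ with $x_j\leq\lim_np_n(v)_j$. The argument
  for $q$ is symmetrical.

  Let $Z$ be the set of $v\in Q$ such that for each $j$ there is $x\in
  X$ with $x\leq v$ and $x_j=v_j$. This set is compact, because $X$
  is, and it contains $q(Q)$. If $v\in Z$, then the upper bounds in
  $X$ of $\{x\in X\mid x\leq v\}$ are precisely the points of $X$
  above $v$. By Lemma~\ref{lem:embed} there is a least such point, and
  it must be $p(v)$. Hence $p(Z)\subseteq X$.

  Lemma~\ref{lem:dini} now provides $n_1,\dots,n_s$ for which the
  continuous function
  \[ \psi(v)=\frac1s\sum_{i=1}^s\rho(p_{n_i}(v),X)\]
  is less than $\eps/2$ on $Z$, and therefore on the
  $\eta$-neighbourhood of $Z$ for some $\eta>0$. As $\psi\leq1$, we get
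  $\psi(v)\leq\eps/2+\rho(v,Z)/\eta$ on all of $Q$. A second use of
  Lemma~\ref{lem:dini}, with $Y=Q$, provides $m_1,\dots,m_t$ such that
  the average over $l$ of $\rho(q_{m_l}(v),Z)$ is less than
  $\eps\eta/2$ for every $v$. The $st$ maps $p_{n_i}\circ q_{m_l}$
  have the required properties.
\end{proof}

\section{Invertible operators acting on $\Sub(K)$}

Let $K=\bigoplus_{j\in\N}L^2[0,1]$, fix an orthonormal basis
$(e_k)_{k\in\N}$ of $K$, and write $P_N$ for the projection onto a
closed subspace $N$. The topology of $\Sub(K)$ is given by the complete
metric
\[ d(N,N')=\Big(\sum_k2^{-k}\|(P_N-P_{N'})e_k\|^2\Big)^{1/2},\]
and inclusion is a closed relation. If $N_1\subseteq N\subseteq N_2$
then $d(N,N_1)\leq d(N_2,N_1)$, and so for any $N_0$,
\begin{equation}\label{eq:squeeze}
  d(N,N_0)\leq3\max\{d(N_1,N_0),d(N_2,N_0)\}.
\end{equation}
If $g$ is a bounded invertible operator and $P=P_N$, then
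\begin{equation}\label{eq:image}
  P_{gN}=gP(Pg^*gP+P^\perp)^{-1}Pg^*,
\end{equation}
since the right hand side is selfadjoint, has range in $gN$ and fixes
$gN$. The operator in brackets is bounded below independently of $N$.
It follows that $N\mapsto gN$ is a homeomorphism of $\Sub(K)$.

Define $E:Q\to\Sub(K)$ by
\[ E(v)=\bigoplus_jL^2[0,v_j].\]
This map is continuous, and $E(u)\subseteq E(v)$ if and only if $u\leq
v$. Our aim is to find invertible operators which hardly move the
subspaces in $E(X)$, but which tend to bring every other subspace
close to $E(X)$. A \emph{list} will mean a nonempty finite sequence,
with repetitions allowed and counted in all proportions.

Suppose that $K=\bigoplus_{c\in C}K_c$ is an orthogonal decomposition
into finitely many infinite dimensional subspaces, and write
$K_S=\bigoplus_{c\in S}K_c$ for $S\subseteq C$. We first show that, up
to similarity, this Boolean lattice can imitate any increasing family
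of subspaces.

\begin{lemma}\label{lem:imitate}
  Let $S\mapsto N_S$ be an increasing map from the subsets of $C$ to
  $\Sub(K)$, with $N_\emptyset=0$ and $N_C=K$. For every $\eps>0$ there
  is an invertible operator $a$ such that $d(aK_S,N_S)<\eps$ for all
  $S\subseteq C$.
\end{lemma}
\begin{proof}
  Choose $k_0$ with $2^{-k_0}<\eps^2/4$. For each pair $i=(k,S)$ with
  $k\leq k_0$ and $S\neq\emptyset$, put $S_i=S$ and $v_i=P_{N_S}e_k$.
  The span $F$ of the $v_i$ is finite dimensional and contains
  $e_1,\dots,e_{k_0}$. Choose an orthonormal family $u_{i,c}$ in
  $F^\perp$, indexed by all $i$ and all $c\in S_i$, and let
  $u_i=|S_i|^{-1}\sum_cu_{i,c}$. For $\delta>0$ put
  \[ w_{i,c}=u_{i,c}-u_i+\delta v_i+\delta^2u_i,\qquad
     W_S=\spn\{w_{i,c}\mid c\in S\cap S_i\}.\]
  The component of $w_{i,c}$ in $F^\perp$ is
  $(I-(1-\delta^2)R)u_{i,c}$, where $R$ is the projection onto the
  span of the $u_i$. Hence the $w_{i,c}$ are linearly independent.

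  We claim that $P_{W_S}e_k\to P_{N_S}e_k$ as $\delta\to0$, for every
  $S$ and every $k\leq k_0$. We may assume that $S\neq\emptyset$. For
  $i=(k,S)$ the mean of the vectors $w_{i,c}$ is $\delta(v_i+\delta
  u_i)$, so $P_{N_S}e_k$ lies within $\delta$ of $W_S$. Next consider
  $y=e_k-P_{N_S}e_k$, which belongs to $F$ and is orthogonal to $v_i$
  whenever $S_i\subseteq S$. If $S_i\not\subseteq S$, choose
  $z_i=\sum_{c\in S_i}\alpha_{i,c}u_{i,c}$ with
  $\sum_c\alpha_{i,c}=0$ and with $\alpha_{i,c}=1$ for $c\in S\cap
  S_i$. Then $\langle z_i,w_{i,c}\rangle=1$ for $c\in S\cap S_i$, and
  $z_i$ is orthogonal to $w_{i',c}$ for $i'\neq i$. Since $\langle
  y,w_{i,c}\rangle=\delta\langle y,v_i\rangle$, the vector
  \[ y-\delta\sum_{S_i\not\subseteq S}\langle y,v_i\rangle z_i\]
  is orthogonal to $W_S$. Thus $P_{W_S}y\to0$ and the claim is proved.

  Fix $\delta$ so small that $d(W_S,N_S)<\eps/2$ for all $S$. Choose
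  an orthonormal family $\xi_{i,c}$ with $\xi_{i,c}\in K_c$. Let $a$
  send $\xi_{i,c}$ to $w_{i,c}$ and map the orthogonal complement of
  this family unitarily onto $W_C^\perp$. Then $a$ is invertible and
  $W_S\subseteq aK_S\subseteq W_S\oplus W_C^\perp$. Therefore
  $d(aK_S,W_S)\leq d(K,W_C)<\eps/2$.
\end{proof}

We next move an arbitrary subspace towards the Boolean lattice. Say
that $N$ \emph{decides} a finite dimensional subspace $W$ \emph{to
within} $\eps$ if
\[ \|P_NP_W\|<\eps\qquad\text{or}\qquad\|P_N^\perp P_W\|<\eps.\]
It is essential in what follows that the lists do not depend on $N$.

\begin{lemma}\label{lem:decide}
  Let $W\subseteq K_c$ be finite dimensional and let $0<\eps<1$. There
  is a list of invertible operators $g$, each of the form $g'\oplus I$
  on $K_c\oplus K_c^\perp$, such that for every $N\in\Sub(K)$ the
  subspace $gN$ decides $W$ to within $\eps$ for all but a proportion
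  $\eps$ of the list.
\end{lemma}
\begin{proof}
  We may assume that $m=\dim W>0$. Write $\Theta(N)=P_WP_N|_W$, so
  that $\|P_NP_W\|^2=\|\Theta(N)\|$ and $\|P_N^\perp
  P_W\|^2=\|I-\Theta(N)\|$. For $\lambda>0$ let $D_\lambda=\lambda
  P_W+P_W^\perp$. By~\eqref{eq:image}, with $P=P_N$,
  \[ \Theta(D_\lambda N)
     =\lambda^2P_WP\big(I+(\lambda^2-1)PP_WP\big)^{-1}P|_W
     =\varphi_\lambda(\Theta(N)),\]
  where $\varphi_\lambda(t)=\lambda^2t/(1-t+\lambda^2t)$. This
  function fixes $0$ and $1$ and multiplies the ratio $t/(1-t)$ by
  $\lambda^2$. Take $s\geq2/\eps$ and choose
  $\lambda_1,\dots,\lambda_s$ with successive ratios so large that,
  for each $t\in[0,1]$, at most one of the numbers
  $\varphi_{\lambda_l}(t)$ lies in $[\eps^2/2,1-\eps^2/2]$. By uniform
  continuity of these $s$ functions there is $\eta>0$ with the
  following property: if $\|\Theta(N)-tI\|\leq\eta$ for some
  $t\in[0,1]$, then $D_{\lambda_l}N$ decides $W$ to within $\eps$ for
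  all but at most one $l$.

  It remains to make $\Theta(N)$ nearly scalar. Let $W\subseteq
  V\subseteq K_c$ with $\dim V=n<\infty$. For a positive contraction
  $T$ on $V$ put $T_0=T-n^{-1}(\tr T)I$, and for a unitary $u$ on $V$
  put
  \[ \Phi_T(u)=\|P_WuT_0u^*P_W\|_2^2,\]
  the norm being the Hilbert-Schmidt norm. For a unit vector $w\in V$,
  the standard formula for fourth moments on the sphere gives
  \[ \int|\langle T_0u^*w,u^*w\rangle|^2\,du
     =\frac{\tr T_0^2}{n(n+1)}\leq\frac1n,\]
  where $du$ is normalised Haar measure. By polarisation each matrix
  entry of $P_WuT_0u^*|_W$, in an orthonormal basis of $W$, has mean
  square at most $4/n$. Hence $\int\Phi_T\,du\leq4m^2/n$. The
  functions $\Phi_T$ are uniformly bounded and equicontinuous, so a
  long enough initial segment of an equidistributed sequence is a list
  of unitaries on which every $\Phi_T$ has average at most $5m^2/n$.

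  Fix $n$ with $5m^2/(n\eta^2)\leq\eps/2$ and extend these unitaries
  by the identity on $V^\perp$. Given $N$, let $T=P_VP_N|_V$ and
  $t=n^{-1}\tr T$. Then $\|\Theta(uN)-tI\|^2\leq\Phi_T(u)$, and by
  Markov's inequality this exceeds $\eta^2$ for at most a proportion
  $\eps/2$ of the $u$. The products $D_{\lambda_l}u$ form the required
  list.
\end{proof}

\begin{lemma}\label{lem:boolean}
  For every $\eps>0$ there is a list of invertible operators $b$, with
  $bK_c=K_c$ for all $c$, such that for every $N\in\Sub(K)$ we have
  \[ \min_{S\subseteq C}d(bN,K_S)<\eps\]
  for all but a proportion $\eps$ of the list.
\end{lemma}
\begin{proof}
  Write $C=\{1,\dots,s\}$, choose $k_0$ and $0<\eta<1$ with
  $s^2\eta^2+2^{-k_0}<\eps^2$, and let $W_c=\spn\{P_{K_c}e_k\mid k\leq
  k_0\}$. Suppose that $N'$ decides every $W_c$ to within $\eta$, and
  let $S=\{c\mid\|P_{N'}^\perp P_{W_c}\|<\eta\}$. Then
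  $\|(P_{N'}-P_{K_S})e_k\|\leq s\eta$ for $k\leq k_0$, and so
  $d(N',K_S)<\eps$.

  Choose lists $G_1,\dots,G_s$ in turn, as follows. Let
  $\kappa_c\geq1$ bound the norms of all the products $h=g_1\cdots
  g_{c-1}$ with $g_i\in G_i$, and of their inverses, and let $G_c$ be
  given by Lemma~\ref{lem:decide} for $W_c$ and $\eta/\kappa_c$. Both
  $h$ and $h^*$ fix each $w\in W_c$, and
  $(hN')^\perp=(h^*)^{-1}N'^\perp$. So for any $N'$,
  \[ \dist(w,hN')\leq\kappa_c\dist(w,N'),\qquad
     \dist(w,(hN')^\perp)\leq\kappa_c\dist(w,N'^\perp).\]
  Consider the list of all products $b=g_1\cdots g_s$. Fix $N$, $c$
  and all the factors other than $g_c$. For all but a proportion
  $\eta$ of the $g_c$, the subspace $N'=g_c(g_{c+1}\cdots g_sN)$
  decides $W_c$ to within $\eta/\kappa_c$, and then $bN=hN'$ decides
  $W_c$ to within $\eta$. Thus $bN$ decides all the $W_c$ to within
  $\eta$, except for a proportion at most $s\eta<\eps$ of the $b$.
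\end{proof}

These lemmas allow us to transfer Proposition~\ref{prop:retract} from
$Q$ to $\Sub(K)$.

\begin{proposition}\label{prop:list}
  For every $\eps>0$ there is a list of invertible operators $g$ on
  $K$ with the following properties.

  (i) $d(gE(x),E(x))<\eps$ for every $x\in X$ and every $g$ in the
  list.

  (ii) For every $N\in\Sub(K)$, at least half of the list satisfies
  $d(gN,E(X))<\eps$.
\end{proposition}
\begin{proof}
  Choose $\eta>0$ such that $\rho(u,v)<\eta$ implies
  $d(E(u),E(v))<\eps/6$, and let $r_1,\dots,r_k$ be given by
  Proposition~\ref{prop:retract} for $\eta/4$. For each $v\in Q$, at
  least three quarters of the indices $i$ satisfy
  $\rho(r_i(v),X)<\eta$. Choose $m$ so large that $\rho(u,v)\leq
  m^{-1}+2^{-m}$ implies $\rho(r_i(u),r_i(v))<\eta$ for all $i$.

  Let $C=\{1,\dots,m\}^2\cup\{\infty\}$. Let $K_{(j,l)}$ be the
  subspace $L^2[(l-1)/m,l/m]$ of the $j$th summand of $K$, and let
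  $K_\infty$ be the sum of the summands with $j>m$. For $S\subseteq C$
  define $\nu(S)\in Q$ by
  \[ \nu(S)_j=
  \begin{cases}
    m^{-1}|\{l\mid(j,l)\in S\}|&\text{if $j\leq m$,}\\
    |S\cap\{\infty\}|&\text{if $j>m$.}
  \end{cases}\]
  The map $S\mapsto E(r_i(\nu(S)))$ is increasing. It sends
  $\emptyset$ to $0$ and $C$ to $K$, because $r_i$ fixes $\mathbf 0$
  and $\mathbf 1$. By Lemma~\ref{lem:imitate} there are invertible
  operators $a_i$ with
  \begin{equation}\label{eq:ai}
    d\big(a_iK_S,E(r_i(\nu(S)))\big)<\eps/6\qquad(S\subseteq C).
  \end{equation}
  Choose $0<\eta'<1/4$ such that $d(N,K_S)<\eta'$ implies
  $d(a_iN,a_iK_S)<\eps/2$, for all $i$ and $S$. Let $b$ run through the
  list given by Lemma~\ref{lem:boolean} for $\eta'$. We show that the
  list of all products $a_ib$ will do.

  For $x\in X$ put
  \[ S^-=\{(j,l)\mid l/m\leq x_j\},\qquad
     S^+=\{(j,l)\mid(l-1)/m<x_j\}\cup\{\infty\}.\]
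  Then $K_{S^-}\subseteq E(x)\subseteq K_{S^+}$, and since $b$
  preserves each $K_c$,
  \[ a_iK_{S^-}\subseteq a_ibE(x)\subseteq a_iK_{S^+}.\]
  Now $\rho(\nu(S^\pm),x)\leq m^{-1}+2^{-m}$ and $r_i(x)=x$, so
  $\rho(r_i(\nu(S^\pm)),x)<\eta$. By~\eqref{eq:ai},
  $d(a_iK_{S^\pm},E(x))<\eps/3$, and (i) follows
  from~\eqref{eq:squeeze}.

  Given $N$, for at least three quarters of the $b$ there is a set
  $S$, depending on $b$ but not on $i$, with $d(bN,K_S)<\eta'$. For at
  least three quarters of the $i$ we then have
  $\rho(r_i(\nu(S)),X)<\eta$, and so
  \[ d(a_ibN,E(X))<\eps/2+\eps/6+\eps/6<\eps.\]
  Since $9/16>1/2$, this proves (ii).
\end{proof}

\section{Realisation}

We build the cocycle from a sequence of these lists, each chosen on a
much finer scale than its predecessors, in the manner of the
successive conjugations of Anosov and Katok~\cite{ak}. The $n$th list
will be written $(g_n(s))_{s\in\Z/k_n\Z}$. For a sequence $\omega$ of
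indices put $h_0(\omega)=I$ and
\[ h_n(\omega)=g_1(\omega_1)\cdots g_n(\omega_n),\qquad
   M_n(\omega,x)=h_n(\omega)E(x)\quad(x\in X).\]

Let $\delta_0=1$, and suppose that the first $n-1$ lists have been
chosen, so that $h_{n-1}$ is defined and takes finitely many values.
The pairs
\[ \big(M_{n-1}(\omega,x),M_{n-1}(\omega,y)\big),\qquad
   x,y\in X,\quad\rho_+(x,y)\geq1/n,\]
form a compact set which is disjoint from the closed set
$\{(N,N')\mid N\subseteq N'\}$. So we can choose
$0<\delta_n\leq\delta_{n-1}/2$ such that, for all $\omega$ and all
such $x$ and $y$,
\begin{equation}\label{eq:separate}
  \max\{d(N,M_{n-1}(\omega,x)),\,d(N',M_{n-1}(\omega,y))\}\leq2\delta_n
  \ \Longrightarrow\ N\not\subseteq N'.
\end{equation}
Since $E(X)$ is compact and each $h_{n-1}(\omega)$ acts continuously
on $\Sub(K)$, there is $\eps_n>0$ such that, for all $\omega$, all
$x\in X$ and all $N\in\Sub(K)$,
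\begin{equation}\label{eq:modulus}
  d(N,E(x))<\eps_n\ \Longrightarrow\
  d\big(h_{n-1}(\omega)N,M_{n-1}(\omega,x)\big)<\delta_n.
\end{equation}
The $n$th list is now given by Proposition~\ref{prop:list} with
$\eps=\eps_n$.

Let $\Omega=\prod_n\Z/k_n\Z$, with Haar probability measure $\mu$, and
let $\Gamma=\bigoplus_n\Z/k_n\Z$. By Proposition~\ref{prop:list}(i)
and~\eqref{eq:modulus}, $M_n$ is everywhere within $\delta_n$ of
$M_{n-1}$. Hence $M_n$ converges uniformly to a continuous map
$M:\Omega\times X\to\Sub(K)$, and
\begin{equation}\label{eq:tail}
  d\big(M(\omega,x),M_{n-1}(\omega,x)\big)\leq2\delta_n.
\end{equation}
Since inclusion is closed, $M(\omega,x)$ increases with $x$. Together
with~\eqref{eq:separate} and~\eqref{eq:tail} this shows that for every
$\omega$,
\begin{equation}\label{eq:order}
  M(\omega,x)\subseteq M(\omega,y)\iff x\leq y.
\end{equation}

For $\gamma\in\Gamma$, the operator
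\[ c(\gamma,\omega)=h_n(\omega+\gamma)h_n(\omega)^{-1}\]
is the same for all $n$ such that $\gamma$ is supported in
$\{1,\dots,n\}$. For these $n$ it carries $M_n(\omega,x)$ to
$M_n(\omega+\gamma,x)$, and so in the limit
\begin{equation}\label{eq:Mequiv}
  c(\gamma,\omega)M(\omega,x)=M(\omega+\gamma,x).
\end{equation}
On the separable space $H=L^2(\Omega,\mu;K)$ define $(T_\gamma
f)(\omega+\gamma)=c(\gamma,\omega)f(\omega)$. This operator is
bounded, as $c(\gamma,\cdot)$ takes finitely many values, and its
inverse is $T_{-\gamma}$. Choose $\beta_\gamma>0$ with
$\sum_\gamma\beta_\gamma\|T_\gamma\|<\infty$ and let
$B=\sum_\gamma\beta_\gamma T_\gamma$. Let $A$ be multiplication by an
injective continuous real function on $\Omega$.

For a measurable map $N:\Omega\to\Sub(K)$ we write $\int^\oplus
N(\omega)\,d\mu$ for the space of $f\in H$ with $f(\omega)\in
N(\omega)$ almost everywhere. This subspace determines $N$ up to a
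null set. The next proof is the Fourier transform argument
of~\cite[Proposition~4]{lp}, with the characters of $\Omega$ in the
role of the functions $|x|^{is}$.

\begin{proposition}\label{prop:fields}
  $\Lat\{A,B\}$ consists of the subspaces $\int^\oplus
  N(\omega)\,d\mu$ for which
  \begin{equation}\label{eq:equiv}
    c(\gamma,\omega)N(\omega)=N(\omega+\gamma)
  \end{equation}
  for every $\gamma\in\Gamma$ and almost every $\omega$.
\end{proposition}
\begin{proof}
  These subspaces are invariant for $A$ and for each $T_\gamma$, and
  hence for $B$. Conversely, let $\calN\in\Lat\{A,B\}$. By the
  Stone-Weierstrass theorem $\calN$ reduces multiplication by every
  continuous function, so $P_\calN$ commutes with
  $L^\infty(\Omega)\otimes I$. It is therefore decomposable, which
  means that $\calN=\int^\oplus N(\omega)\,d\mu$ for some measurable
  $N$.

  Let $f\in\calN$ and $f'\in\calN^\perp$. For each character $\chi$ of
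  $\Omega$ we have $\chi f\in\calN$, $\chi f'\in\calN^\perp$ and
  $T_\gamma(\chi f)=\overline{\chi(\gamma)}\,\chi\,T_\gamma f$. Thus
  \[ 0=\langle B\chi f,\chi f'\rangle
      =\sum_{\gamma\in\Gamma}\beta_\gamma\langle T_\gamma f,f'\rangle\,
       \overline{\chi(\gamma)}.\]
  The finite measure on $\Omega$ with mass $\beta_\gamma\langle
  T_\gamma f,f'\rangle$ at each $\gamma$ therefore has zero Fourier
  transform, and so all these masses vanish. Hence $\calN$ is
  invariant for $T_\gamma$ and for $T_{-\gamma}$. So
  $T_\gamma\calN=\calN$, which is~\eqref{eq:equiv}.
\end{proof}

\begin{theorem}\label{thm:main}
  For every compact lattice $X$ there are bounded operators $A=A^*$
  and $B$ on a separable Hilbert space, and a lattice isomorphism of
  $X$ onto $\Lat\{A,B\}$ which is also a homeomorphism. Consequently
  an ordered topological space is isomorphic to a compact reflexive
  lattice on a nonzero separable Hilbert space if and only if it is a
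  compact lattice.
\end{theorem}
\begin{proof}
  Let $\calM(x)=\int^\oplus M(\omega,x)\,d\mu$. By~\eqref{eq:Mequiv}
  and Proposition~\ref{prop:fields}, $\calM$ maps $X$ into
  $\Lat\{A,B\}$. It is an order embedding by~\eqref{eq:order}, and it
  is continuous by dominated convergence. Since $X$ is compact, we
  need only prove that $\calM$ is surjective.

  Let $N$ be a measurable map satisfying~\eqref{eq:equiv}. As $\Gamma$
  is countable, there is a $\Gamma$-invariant set $\Omega_0$ of full
  measure on which~\eqref{eq:equiv} holds for all $\gamma$. For a
  nonempty closed set $F\subseteq X$ define
  \[ \Delta_F(\omega)=\min_{x\in F}d\big(N(\omega),M(\omega,x)\big)
     \qquad(\omega\in\Omega_0).\]
  This function is measurable, being an infimum over a countable dense
  subset of $F$. By~\eqref{eq:Mequiv} and~\eqref{eq:equiv} its zero set
  is $\Gamma$-invariant, and so has measure $0$ or $1$ by Kolmogorov's
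  zero-one law.

  Fix $n$, and consider a coset in $\Omega_0$ of the $n$th factor
  $\Z/k_n\Z$. On this coset $h_{n-1}(\omega)$ is constant, and
  by~\eqref{eq:equiv} so is the subspace
  $N'=h_n(\omega)^{-1}N(\omega)$. We have
  \[ N(\omega)=h_{n-1}(\omega)\,g_n(\omega_n)N'.\]
  By Proposition~\ref{prop:list}(ii), for at least half of the values
  of $\omega_n$ there is $x\in X$ with
  $d(g_n(\omega_n)N',E(x))<\eps_n$. For these values,
  \eqref{eq:modulus} and~\eqref{eq:tail} give
  $\Delta_X(\omega)<3\delta_n$. Integrating over the other coordinates,
  \[ \mu\{\Delta_X<3\delta_n\}\geq1/2.\]
  These sets decrease to the zero set of $\Delta_X$, which therefore
  has positive measure, and hence full measure.

  Thus for almost every $\omega$ there is a point $x(\omega)\in X$,
  unique by~\eqref{eq:order}, with $N(\omega)=M(\omega,x(\omega))$.
  The set where $x(\omega)\in F$ is the zero set of $\Delta_F$. So
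  $x(\cdot)$ is measurable, and its distribution gives each closed set
  measure $0$ or $1$. On a compact metric space such a measure is a
  point mass, say at $x$, and then $\int^\oplus
  N(\omega)\,d\mu=\calM(x)$.
\end{proof}

We close with some applications. Recall that an element $a$ of a
complete lattice is called compact if $a\leq\bigvee D$ implies
$a\leq\bigvee D_0$ for some finite $D_0\subseteq D$, and that the
lattice is algebraic if each element is a supremum of compact ones.
Part~(ii) below is a Hilbert space counterpart of the theorem of
Gr\"atzer and Schmidt~\cite{gs} that every algebraic lattice is a
congruence lattice. The argument for part~(iv) is an adaptation to
chains of length $\omega_1$ of an idea of Wehrung~\cite{wehrung}
concerning embeddings into lattices which are both upper and lower
continuous.

\begin{theorem}
  (i) Every nonempty compact metrisable space is homeomorphic to a
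  reflexive lattice on a separable Hilbert space.

  (ii) Every algebraic lattice with countably many compact elements is
  isomorphic to a reflexive lattice on a separable Hilbert space. The
  same is true, more generally, of every continuous lattice with a
  countable basis.

  (iii) Every countable lattice is isomorphic to a sublattice of
  $\Sub(\ell^2)$.

  (iv) There are a lattice of cardinality $\aleph_1$, and an algebraic
  lattice with $\aleph_1$ compact elements, which are not isomorphic
  to sublattices of $\Sub(H)$ for any Hilbert space $H$.
\end{theorem}
\begin{proof}
  A lattice with one element is realised on the zero space, so we
  ignore this case.

  (i) Choose two distinct points of the space, make one the least
  element and the other the greatest, and leave the remaining points
  incomparable. This is a closed lattice order, so
  Theorem~\ref{thm:main} applies.

  (ii) Let $J$ be the set of compact elements. The map
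  $a\mapsto\{j\in J\mid j\leq a\}$ is an order isomorphism onto the
  family of subsets of $J$ which contain $0$, are closed downwards and
  are closed under binary joins. This family is closed in $\{0,1\}^J$,
  and so is a compact lattice. For the second assertion, the Lawson
  topology of a continuous lattice is compact Hausdorff with closed
  order, and is metrisable when there is a countable
  basis~\cite[Chapter~III]{cld}.

  (iii) The ideals of a countable lattice $L$, including the empty
  one, form a closed subset of $\{0,1\}^L$ and a lattice under
  inclusion. The map $a\mapsto\{b\mid b\leq a\}$ embeds $L$ in it as a
  sublattice. Now use Theorem~\ref{thm:main} and the fact that
  $\Lat\{A,B\}$ is a sublattice of $\Sub(H)$.

  (iv) Take a vector space over the field with two elements, with
  basis $(f_\alpha)_{\alpha<\omega_1}$. Its lattice of subspaces is
  algebraic, with $\aleph_1$ compact elements. Let $L$ be the
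  sublattice, of cardinality $\aleph_1$, generated by
  \[ a_\alpha=\spn\{f_\beta\mid\beta\leq\alpha\},\qquad
     b_\alpha=\spn\{f_\beta\mid\beta\geq\alpha\}\qquad(\alpha<\omega_1)\]
  and by the span $e$ of all the sums $f_\alpha+f_\beta$. Writing $z$
  for the least element of $L$, we have
  \[ a_\alpha\wedge b_{\alpha+1}=z,\qquad
     a_0\leq(a_\alpha\wedge b_\alpha)\vee e,\qquad a_0\not\leq e.\]
  Suppose that $L$ is embedded in $\Sub(H)$, and use the same letters
  for the images. An increasing union of closed subspaces indexed by
  $\omega_1$ is closed, since any sequence in it lies in one member.
  So $a=\bigcup_\alpha a_\alpha$ is closed. The closed subspaces
  $N_\alpha=a\cap b_\alpha$ decrease, and their intersection is $z$ by
  the first relation. Hence $z^\perp=\bigcup_\alpha N_\alpha^\perp$,
  this union also being closed. Any vector orthogonal to $e$ is
  therefore orthogonal to some $N_\alpha$, and so to $a_0$ by the
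  second relation. This gives $a_0\subseteq e$, contrary to the third.
\end{proof}

\begin{remark}
  Part~(ii) covers the subgroups of a countable group, the ideals of a
  countable ring and the partitions of $\N$. Theorem~\ref{thm:main}
  also realises, with their usual topologies, the lattice of closed
  convex subsets of a Euclidean ball and the Chabauty space of closed
  subgroups of a second countable locally compact group. The algebraic
  lattice in~(iv) is a closed subset of a power of $\{0,1\}$, so the
  metrisability assumption in Theorem~\ref{thm:main} cannot be removed
  by allowing nonseparable Hilbert spaces.
\end{remark}

\end{document}
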